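\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\U}{{\rm U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Kepler problem on superspace]
{A short derivation of the bound state module\\ of the quantum Kepler problem on superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

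\begin{abstract}
By a theorem of R.~B.~Zhang, the bound states of the quantum Kepler
problem on $\R^{D|2n}$, $D>2n+1$, form an irreducible highest weight
module for $osp(2,D+1|2n)$, and each energy level is an irreducible
$osp(D+1|2n)$-module. A short proof is given for the whole of this
range. The module is identified with the algebra generated by the
coordinates and the radial function, where irreducibility follows by
elementary differentiation. The energies, the eigenspaces and their
dimensions are obtained without separating variables.
\end{abstract}

\maketitle

\section{Introduction}

The hydrogen atom can be solved by means of its $so(2,4)$ dynamical
symmetry, as was done by Barut and Bornzin \cite{BB}. Zhang \cite{Z}
extended the method to the superspace $\R^{D|2n}$ with $D>2n+1$. He
realised $osp(2,D+1|2n)$ by differential operators, proved that the
ground state generates an irreducible module, decomposed this module
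under $osp(D+1|2n)$, and identified the summands with the eigenspaces
of the Hamiltonian. His proof commutes the second order generators
with one another, verifies a quadratic identity among them, and
analyses the symmetric powers of the natural module. The eigenspaces
are then found from the radial equation and a branching rule.

The module has since been studied as a minimal representation. For
$n=0$ it lives on the light cone \cite{KM, M, BS}, and a Cayley
transform relates it to a module of polynomials \cite{HKMO}. In the
super case Barbier and Frahm \cite{BF} decomposed it by using
recurrences for generalised Laguerre functions. Barbier, Claerebout
and De Bie \cite{BCD} constructed the polynomial model and, for
$D>2n+2$, an integral transform onto it. Both papers rely on the
irreducibility of spherical harmonics on superspace. Coulembier
\cite{C} proved this by decomposing the harmonics under the even
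subalgebra and connecting the summands; see also \cite{LX, S}.

In this paper we reprove Theorems 3.1, 4.1 and 4.2 of \cite{Z}, which
keep their numbers here. Everything is deduced from the fact that the
superalgebra contains the operators of multiplication by the
coordinates and by the radial function $R$. The brackets with these
operators force all the other commutation relations (Theorem
\ref{dyn}). The same operators generate a graded algebra of functions
$\cA$. We prove that each component $\cA_l$ is irreducible by showing
that every nonzero submodule contains $R^l$, and that $R^l$ generates
(Proposition \ref{irred}). The operator $e^{-R}e^{-R\Delta/2}$ maps
$\cA_l$ onto the $l$-th energy level, which gives the main result,
Theorem \ref{main-rep}. No two second order operators are commuted or
multiplied out on the way, and harmonic polynomials and special
functions do not occur. The eigenspaces are determined in Theorem
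\ref{main-spec} by counting moments.

Several ingredients are borrowed. The generators and the rescaling of
the wave functions come from \cite{BB, Z}. The algebra $\cA$ is the
polynomial model of \cite{HKMO, BCD}, and Lemma \ref{brackets} has a
counterpart for Bessel operators in \cite{BCD}. The Cayley transform
was applied directly to polynomials by Barbier and Claerebout
\cite{BC} for $D(2,1;\alpha)$. The moment argument adapts the classical
proof of the completeness of Hermite functions. What we add is the
short proofs of Theorem \ref{dyn} and Proposition \ref{irred}, and the
dimension count of Lemma \ref{moments}.

The Appendix concerns an analytic point which is not argued in
\cite{Z}, where only regular separated solutions are considered. It
shows that the integrability condition of \cite{Z} admits no singular
solutions at the energies in question. It is not needed for Theorems
\ref{dyn} and \ref{main-rep}, nor for the classification of regular
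solutions.

\section{Kepler problem on superspace}

In this section we fix notation, following \cite{Z}, and put the
Schr\"odinger equation into algebraic form.

\subsection{Generalities}
The coordinates $X^a$ of $\R^{D|2n}$ have parity $[a]=0$ for
$1\le a\le D$ and $[a]=1$ for $D<a\le D+2n$. Throughout,
\[
d=D-2n\ge 2, \qquad \kappa=\frac{d-1}{2}, \qquad
\eta=\begin{pmatrix} I_D&0&0\\ 0&0&-I_n\\ 0&I_n&0\end{pmatrix}.
\]
Let $x=(X^1,\dots,X^D)$ and $r=|x|$. Functions are defined for $x\ne0$
and take values in the complex Grassmann algebra $\Lambda$ on the odd
coordinates. With $\partial_a=\partial/\partial X^a$ and
$(\eta^{ab})=\eta^{-1}$, put
\begin{gather*}
X_a=\sum_b\eta_{ab}X^b,\quad \partial^a=\sum_b\eta^{ab}\partial_b,\quad
\Delta=\sum_a\partial^a\partial_a,\quad E=\sum_aX^a\partial_a,\\
T=E+\kappa,\qquad t=\sum_{a>D}X^aX_a,\qquad R=(r^2+t)^{1/2}.
\end{gather*}
Functions of $R$ are expanded in the nilpotent element $t$, and all
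brackets are supercommutators. The Leibniz rule gives
$\partial_aX_b=\eta_{ba}$ and
\begin{equation}\label{leibniz}
\partial_aR=\frac{X_a}{R},\quad \Delta R=\frac{d-1}{R},\quad
[\Delta,X_a]=2\partial_a,\quad [\Delta,R]=\frac{2}{R}T.
\end{equation}

Let $\Psi\mapsto\overline\Psi$ be the conjugate linear algebra
automorphism induced by $\overline{X^a}=X_a$. Denote by $\cF$ the set
of twice differentiable functions $\Psi$ for which
$\overline\Psi\Psi$ is integrable over $\R^D$. The Kepler problem is
to solve
\begin{equation}\label{schr}
H\Psi=\cE\Psi,\qquad H=-\frac12\Delta-\frac1R,
\end{equation}
with $\Psi\in\cF$. The system is elliptic, so its solutions are smooth
for $x\neq0$.

\subsection{Algebraic formulation}
Write a negative energy as $\cE=-1/(2\nu^2)$ with $\nu>0$. The
substitution $\Phi(X)=\Psi(\nu X)$ preserves $\cF$ and turns
\eqref{schr} into $\Delta\Phi=(1-2\nu/R)\Phi$, that is,
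\begin{equation}\label{eigen}
h_0\Phi=-\nu\Phi,\qquad\text{where}\quad h_0=\tfrac12(B-R),\quad B=R\Delta.
\end{equation}

\section{Dynamical supersymmetry}

We now construct the superalgebra, and study the module generated by
the constant function.

\subsection{Commutation relations}
Adjoin three even indices $-2,-1,0$, and extend $\eta$ by the block
${\rm diag}(-1,-1,1)$. Capital indices take all values, while Greek
indices take all values other than $-1$ and $0$. Set
\[
X_{-2}=R,\qquad B_{-2}=-B,\qquad B_a=2T\partial_a-X_a\Delta,\qquad
\Gamma_a=R\partial_a .
\]
The generators $J_{KL}=-(-1)^{[K][L]}J_{LK}$ of \cite{Z} are then
\begin{gather}
J_{ab}=X_a\partial_b-(-1)^{[a][b]}X_b\partial_a,\qquad J_{-2,a}=\Gamma_a,\notag\\
J_{-1,0}=T,\quad J_{-1,\alpha}=-\tfrac i2(X_\alpha+B_\alpha),\quad
J_{0,\alpha}=-\tfrac i2(X_\alpha-B_\alpha).\label{gens}
\end{gather}
In particular $h_0=iJ_{-2,-1}$.

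\begin{lemma}\label{brackets}
We have $[X_\alpha,X_\gamma]=0$, $[T,X_\gamma]=X_\gamma$, and
\begin{align*}
[J_{\alpha\beta},X_\gamma]&=\eta_{\gamma\beta}X_\alpha
 -(-1)^{[\alpha][\beta]}\eta_{\gamma\alpha}X_\beta,\\
[B_\alpha,X_\gamma]&=2\eta_{\gamma\alpha}T-2J_{\alpha\gamma}.
\end{align*}
\end{lemma}
\begin{proof}
The brackets with $T$ and $J_{\alpha\beta}$ are found by applying a
vector field to $R$ or $X_c$. By \eqref{leibniz} we have $[B,R]=2T$,
$[B,X_c]=2\Gamma_c$, and
\begin{align*}
[B_a,R]&=2R\partial_a+2T\frac{X_a}{R}-2\frac{X_a}{R}T=2\Gamma_a,\\
[B_a,X_c]&=2\eta_{ca}T+2(-1)^{[a][c]}X_c\partial_a-2X_a\partial_c .
\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{dyn}
The operators $J_{KL}$ realise the Lie superalgebra $osp(2,D+1|2n)$
faithfully, with
\begin{equation}\label{osp}
\begin{aligned}
{[J_{KL},J_{PQ}]}={}&\eta_{PL}J_{KQ}+(-1)^{[K]([L]+[P])}\eta_{QK}J_{LP}\\
&-(-1)^{[P][Q]}\eta_{QL}J_{KP}-(-1)^{[K][L]}\eta_{PK}J_{LQ}.
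\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
Let $\fg$ be the abstract complex orthosymplectic superalgebra, with
standard generators $\hat J_{KL}$ obeying \eqref{osp}. Let $\rho$ be
the linear map $\hat J_{KL}\mapsto J_{KL}$, and define $\hat T$,
$\hat X_\alpha$, $\hat B_\alpha$ by \eqref{gens}. The eigenspaces of
$\ad\hat T$ are
\[
\fg^{1}=\langle\hat X_\alpha\rangle,\qquad
\fg^{0}=\langle\hat T,\hat J_{\alpha\beta}\rangle,\qquad
\fg^{-1}=\langle\hat B_\alpha\rangle .
\]
Substitution in \eqref{osp} shows that these elements satisfy the
relations of Lemma \ref{brackets}. Hence
\[
\delta(Y,Z)=[\rho Y,\rho Z]-\rho[Y,Z]
\]
vanishes if $Y$ or $Z$ lies in $\fg^1$.

For homogeneous $Y,Z\in\fg^0+\fg^{-1}$ we use descending induction on
the sum of their degrees. If $W\in\fg^1$, the Jacobi identity and the
induction hypothesis give
\[
[\rho W,\delta(Y,Z)]=\delta([W,Y],Z)+(-1)^{[W][Y]}\delta(Y,[W,Z])=0 .
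\]
Thus the differential operator $\delta(Y,Z)$ supercommutes with all
coordinates, and so is multiplication by the function $\delta(Y,Z)1$.
Now $T1=\kappa$ and $J_{\alpha\beta}1=B_\alpha1=0$. These values
define a character of $\fg^0+\fg^{-1}$, whence $\delta(Y,Z)1=0$.
Therefore $\rho$ is a homomorphism. It is injective because $\fg$ is
simple \cite{K}.
\end{proof}

We identify $\fg$ with its image. Two cases of \eqref{osp} will be
needed later:
\begin{equation}\label{BGamma}
[B,\Gamma_a]=B_a,\qquad [B,B_a]=0 .
\end{equation}

\subsection{Polynomial module}
Let $\cA=\bigoplus_{l\ge0}\cA_l$ be the algebra generated by $R$ and
the $X^a$, graded by the eigenvalues of $E$. Since $\fg^0+\fg^{-1}$
preserves $\C1$, we have $\cA=\U(\fg^1)1=\U(\fg)1$. Thus $\cA$ is a
$\fg$-module, and each $\cA_l$ is a module for the subalgebra $\fl$
spanned by the $J_{\alpha\beta}$.

Let $\cP_l$ be the space of homogeneous polynomials of degree $l$ in
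the $X^a$. Then $\cA_l=\cP_l\oplus R\cP_{l-1}$, because $R^2\in\cP_2$
and the substitution $X\mapsto-X$ acts on the two summands by opposite
signs. Hence
\begin{equation}\label{hilbert}
\sum_l z^l\dim\cA_l=(1+z)\frac{(1+z)^{2n}}{(1-z)^{D}}
=\frac{(1-z^2)(1+z)^{2n}}{(1-z)^{D+1}} .
\end{equation}

Put $u=R+X^1$, and write $f\cdot g=\sum_a(\partial^af)(\partial_ag)$.
By \eqref{leibniz} we have $R\cdot R=1$, $R\cdot u=u/R$,
$u\cdot u=2u/R$ and $\Delta u=\Delta R=(d-1)/R$. The chain rule
therefore gives
\begin{equation}\label{key}
B(R^ju^k)=j(j+2k+d-2)R^{j-1}u^k+k(2k+d-3)R^ju^{k-1}.
\end{equation}

\begin{proposition}\label{irred}
Each $\cA_l$ is an irreducible $\fl$-module, and $\cA$ is an
irreducible $\fg$-module.
\end{proposition}
\begin{proof}
Let $M$ be a nonzero $\fl$-submodule of $\cA_l$.

We first show that $u^l\in M$. On the dense open set where $u$ is
invertible, introduce the stereographic coordinates $y^a=X^a/u$ for
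$a\ge2$. Since $u(R-X^1)=\sum_{a\ge2}X^aX_a$, both $R/u$ and $X^1/u$
are polynomials in $y$. So every element of $\cA_l$ has the form
$u^lf(y)$ with $f$ a polynomial. For $a\ge2$ the vector field
$\Gamma_a+J_{1a}=u\partial_a-X_a\partial_1$ annihilates $u$ and sends
$y^b$ to $\delta_a^b$. It thus acts on $f$ as
$\partial/\partial y^a$. Differentiating a nonzero $f$ down to a
nonzero constant, we obtain $u^l\in M$.

Next, $M$ is stable under $\sum_{a,b}\eta^{ab}\Gamma_b\Gamma_a=RB+E$,
hence under $RB$. As $2k+d-3>0$ for $k\ge1$, equation \eqref{key}
shows that $R^ju^k\in M$ implies $R^{j+1}u^{k-1}\in M$. Therefore
$R^l\in M$.

Finally, for $p\in\cP_k$ and $k<l$,
\[
(l-k)R^{l-k-1}X_ap=\Gamma_a(R^{l-k}p)-R^{l-k+1}\partial_ap .
\]
By induction on $k$, all the spaces $R^{l-k}\cP_k$ with $k\le l$ lie
in $M$. Hence $M=\cA_l$.

A nonzero $\fg$-submodule of $\cA$ is graded, being stable under $T$,
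so it contains some $\cA_l$. By \eqref{key},
$BR^j=j(j+d-2)R^{j-1}\ne0$ for $j\ge1$. The submodule therefore
contains $1$, and equals $\cA$.
\end{proof}

\section{Solution of the Kepler problem}

\subsection{Highest weight module}
The module studied in \cite{Z} is $\cH=\U(\fg)e^{-R}$. Since $B$ lowers
degrees, $e^{-B/2}$ is a well defined bijection of $\cA$. We put
\[
C=e^{-R}e^{-B/2},\qquad \cH_l=C\cA_l .
\]

\begin{lemma}\label{cayley}
As operators on $\cA$, we have $\fg C=C\fg$ and
\[
h_0C=-CT,\qquad iJ_{0a}C=C\Gamma_a,\qquad J_{ab}C=CJ_{ab}.
\]
\end{lemma}
\begin{proof}
Both $\ad R$ and $\ad B$ are nilpotent on $\fg$ and annihilate
$J_{ab}$. This gives the first and the last assertion. Lemma
\ref{brackets} yields $e^{\ad R}B=B-2T+R$ and
$e^{\ad R}B_a=B_a-2\Gamma_a+X_a$. Using $[B,T]=B$ and \eqref{BGamma},
we obtain
\begin{align}
e^Rh_0e^{-R}&=\tfrac12B-T=-e^{-B/2}Te^{B/2},\label{triangular}\\
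e^R(iJ_{0a})e^{-R}&=\Gamma_a-\tfrac12B_a=e^{-B/2}\Gamma_ae^{B/2},\notag
\end{align}
which are the other two assertions.
\end{proof}

Let $\fk\cong osp(D+1|2n)$ be the span of the $J_{0a}$ and $J_{ab}$.
Choose the standard basis of a Cartan subalgebra of $\fg$ so that it
begins with $h_0$ and $iJ_{01}$. Its remaining members lie in the span
of the $J_{ab}$ with $a,b\ge2$, the symplectic ones being placed last.
Omitting $h_0$ gives such a basis for $\fk$. We order weights
lexicographically, which yields the positive roots used in \cite{Z}.
Write $L^{D+1|2n}_\lambda$ for the irreducible $\fk$-module with
highest weight $\lambda$.

\begin{theorem}\label{main-rep}
\begin{enumerate}
\item The $osp(2,D+1|2n)$-module $\cH$ is irreducible. It has highest
weight $(-\frac{d-1}{2},0,\dots,0)$ and highest weight vector $e^{-R}$.
\item We have $\cH=\bigoplus_{l\ge0}\cH_l$, where $h_0$ acts on
$\cH_l$ as $-(\kappa+l)$, and $\cH_l\cong L^{D+1|2n}_{(l,0,\dots,0)}$
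as an $osp(D+1|2n)$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{irred} and Lemma \ref{cayley}, $C\cA$ is an
irreducible $\fg$-module. It contains $C1=e^{-R}$, so it equals $\cH$.
By the same two results, $\cH_l$ is an irreducible $\fk$-module on
which $h_0=-(\kappa+l)$.

The functions $u$, $R-X^1$ and $X^a$ ($a\ge2$) are eigenvectors of
$\Gamma_1$ with eigenvalues $1$, $-1$ and $0$. Hence the largest
eigenvalue of $iJ_{01}$ on $\cH_l$ is $l$, with eigenspace spanned by
$Cu^l$. This vector is annihilated by the $J_{ab}$ with $a,b\ge2$, so
the highest weight of $\cH_l$ is $(l,0,\dots,0)$. Likewise the largest
eigenvalue of $h_0$ on $\cH$ is $-\kappa$, and its eigenspace is the
trivial $\fk$-module $\C e^{-R}$.
\end{proof}

\subsection{Bound states}
It remains to see that no eigenfunction has been missed. Expand a
function in the Grassmann monomials $\zeta$ as
$\Phi=\sum\phi_\zeta\zeta$, and put
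$\|\Phi\|=\sum r^{\deg\zeta}|\phi_\zeta|$. This pointwise norm is
submultiplicative, and is $O(r^k)$ if $\Phi$ is smooth and
$E\Phi=k\Phi$. Let $\tp\Phi$ be the coefficient of the monomial of
degree $2n$, and let $\int\Phi=\int_{\R^D}\tp\Phi\,dx$ be the Berezin
integral. It converges at the origin if $\|\Phi\|=O(r^s)$ with $s>-d$.

Fix $l\in\Z_+$ and $\nu=\kappa+l$, and let $\nabla$ be the gradient in
$x$. For an integer $N\ge l$, let $\cS_N$ be the space of solutions of
\eqref{eigen} for which $\|\Phi\|+r\|\nabla\Phi\|$ grows at most
polynomially at infinity, and is $O(r^s)$ at the origin for some
$s>1-d-N$. We call a solution \emph{regular} if
$\|\Phi\|+\|\nabla\Phi\|$ is bounded. The elements of $\cH_l$ are
regular, and all regular solutions lie in $\cS_l$.

\begin{lemma}\label{moments}
We have $\dim\cS_N\le\dim\cA_N$. In particular $\cS_l=\cH_l$.
\end{lemma}
\begin{proof}
For $\Phi\in\cS_N$, the moments $\mu(p)=\int R^{-1}\Phi\,pe^{-R}$ exist
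for $p\in\cA_k$, $k\ge N$. If $k>N$ and $f=pe^{-R}$, then
$\int(\Delta\Phi)f=\int\Phi\,\Delta f$. Indeed, odd derivatives have no
top coefficient, and the boundary term of Green's formula on the sphere
$r=\varepsilon$ is $O(\varepsilon^{s+k+d-2})$, which tends to zero. Thus
$\int R^{-1}\Phi\,(h_0+\nu)f=0$. By \eqref{triangular}, this says that
\begin{equation}\label{recursion}
(k+\kappa-\nu)\,\mu(p)=\tfrac12\mu(Bp).
\end{equation}

Suppose that $\mu$ vanishes on $\cA_N$. As $k+\kappa-\nu=k-l>0$ for
$k>N$, it then vanishes on all $\cA_k$ with $k\ge N$. Taking
$p=R^{N+1}q$, we find that $G=R^Ne^{-R}\Phi$ satisfies $\int Gq=0$ for
every polynomial $q$ in the $X^a$. So all moments of each coefficient
of $G$ are zero. These coefficients are integrable and decay
exponentially, so their Fourier transforms are real analytic with zero
Taylor series. Hence $\Phi=0$, and $\Phi\mapsto\mu|_{\cA_N}$ embeds
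$\cS_N$ in the dual of $\cA_N$.
\end{proof}

For $l\in\Z_+$ define
\[
\cE_l=-\frac{1}{2(\kappa+l)^2},\qquad
\tilde\cH_l=\Big\{\Phi\Big(\frac{X}{\kappa+l}\Big)\ \Big|\ \Phi\in\cH_l\Big\}.
\]

\begin{theorem}\label{main-spec}
\begin{enumerate}
\item The space $\bigoplus_l\tilde\cH_l$ is contained in $\cF$, and
$H$ acts on $\tilde\cH_l$ as the scalar $\cE_l$.
\item With binomial coefficients out of range read as zero,
\[
\dim\tilde\cH_l=\sum_{k=0}^l\binom{D+k}{k}
\left(\binom{2n}{l-k}-\binom{2n}{l-2-k}\right).
\]
\item The $\cE_l$-eigenspace of $H$ is exactly $\tilde\cH_l$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\Psi\in\bigoplus_l\tilde\cH_l$, the coefficients of
$\overline\Psi\Psi$ are $O(r^{-2n})$ at the origin and decay
exponentially, so $\Psi\in\cF$. The eigenvalue is given by
\eqref{eigen} and Theorem \ref{main-rep}, and the dimension by
\eqref{hilbert}. Part (3) is the equality $\cS_l=\cH_l$ of Lemma
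\ref{moments}, since $\cS_l$ contains all regular solutions and, by
Proposition \ref{noextra}, all solutions in $\cF$.
\end{proof}

\begin{remark}
There are no nonzero regular solutions at other negative energies. For
a regular solution with any $\nu>0$, the boundary term above is
$O(\varepsilon^{d-1})$, so \eqref{recursion} holds for all $k\ge0$. If
$\nu\notin\kappa+\Z_+$, it gives $\mu=0$ and hence $\Phi=0$. Some
boundary condition is needed for this conclusion: on $\R^3$ the
decaying radial solution is square integrable for every $\nu$.
\end{remark}

\appendix
\section{Exclusion of singular solutions}

The condition $\Phi\in\cF$ is not linear, and cancellations can occur
in $\overline\Phi\Phi$. We show here that it nevertheless forces a
solution of \eqref{eigen} with $\nu=\kappa+l$ to be regular.

Write $\Delta=\Delta_0+\Delta_1$ for the parts in the even and the odd
variables, and let $\Pi_q$ be the kernel of $\Delta_1$ in the degree
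$q$ part of $\Lambda$. We use the classical decomposition of the
exterior algebra of a symplectic space \cite[\S17.2]{FH}:
\[
\Lambda=\bigoplus_{q=0}^n\bigoplus_{j=0}^{n-q}t^j\Pi_q,\qquad
\Delta_1(t^j\xi)=4j(j-1+q-n)t^{j-1}\xi\quad(\xi\in\Pi_q).
\]
Here $t^{n-q+1}\Pi_q=0$, $\Pi_q=0$ for $q>n$, and $\Pi_0,\dots,\Pi_n$
are inequivalent irreducible modules for the compact symplectic group.
This group commutes with the conjugation and preserves $t$ and $\tp$.
Let $\xi\in\Pi_q$ and $\xi'\in\Pi_{q'}$. By Schur's lemma,
$\tp(t^j\overline\xi\xi')=0$ unless $q=q'=n-j$, and
\begin{equation}\label{definite}
\tp(t^{n-q}\overline\xi\xi)=c_q|\xi|^2
\end{equation}
for the standard Hermitian norm. The choice
$\xi=X^{D+1}\cdots X^{D+q}$ shows that $c_q\ne0$.

\begin{lemma}\label{growth}
Every solution $\Phi\in\cF$ of \eqref{eigen} lies in some $\cS_N$.
\end{lemma}
\begin{proof}
For $0<\varepsilon\le1$, the function $F(X)=\Phi(\varepsilon X)$ solves
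$\Delta F=VF$, where $V=\varepsilon^2-2\nu\varepsilon/R=\sum V_it^i$.
We work on a ball of radius $1/2$ with centre $x_0$, $|x_0|\ge1$. There
each derivative of each $V_i$ is bounded uniformly in $\varepsilon$ and
$x_0$. Write $F=\sum t^j\phi_{qj}$, with $\phi_{qj}$ taking values in
$\Pi_q$. The equation becomes
\[
\Delta_0\phi_{qj}+4(j+1)(j+q-n)\phi_{q,j+1}=\sum_{i\le j}V_i\phi_{q,j-i}.
\]
The equations with $j<n-q$ express all the $\phi_{qj}$ through
derivatives of $\phi_{q0}$. The one with $j=n-q$ is then an elliptic
equation for $\phi_{q0}$ with leading term $\Delta_0^{n-q+1}$. By
interior elliptic estimates, the $L^2$ norm of $\phi_{q0}$ on a ball
bounds all the $\phi_{qj}$ and their gradients on any smaller
concentric ball.

By \eqref{definite}, $\tp(t^{n-q}\overline FF)$ is $c_q|\phi_{q0}|^2$
plus a sesquilinear expression in the $\phi_{q'j}$ with $q'<q$.
Induction on $q$, shrinking the ball at each step, now bounds the
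coefficients of $F$ and $\nabla F$ at $x_0$ by a constant times the
square root of the $L^1$ norm of $\overline FF$. That norm is
$O(\varepsilon^{-D})$. Taking $\varepsilon=1$ gives polynomial growth
at infinity. Taking $|x_0|=1$ gives
$\|\Phi\|+r\|\nabla\Phi\|=O(r^{-D/2})$ at the origin.
\end{proof}

We next describe $\cS_N$. Let $k>l$, $m=2k+d-2$, and
$\omega\in\cP^0_k=\cP_k\cap\ker\Delta$. Then
\[
(\tfrac12B-T+\nu)(\omega R^j)
=\omega\big(\tfrac12j(j+m)R^{j-1}-(j+k-l)R^j\big).
\]
Solving for the coefficients in turn, we find a combination $g_k$ of
$R^{-m},\dots,R^{l-k}$, with first coefficient $1$, such that this
operator annihilates $\omega g_k$. By \eqref{triangular}, $\omega f_k$
solves \eqref{eigen}, where
\[
f_k=g_ke^{-R}=R^{-m}\big(1+aR+O(R^2)\big),\qquad a=\frac{2\nu}{m-1}>0 .
\]
For $\omega\ne0$ this solution has exact order $k-m=2-d-k<0$ at the
origin. Also
$\dim\cP^0_k\ge\dim\cP_k-\dim\cP_{k-2}=\dim\cA_k-\dim\cA_{k-1}$.
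Comparing dimensions with Lemma \ref{moments}, we obtain
\begin{equation}\label{SN}
\cS_N=\cH_l\oplus\bigoplus_{l<k\le N}\cP^0_kf_k .
\end{equation}

\begin{proposition}\label{noextra}
Every solution $\Phi\in\cF$ of \eqref{eigen} with $\nu=\kappa+l$ lies
in $\cS_l$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{growth} we may expand $\Phi$ according to
\eqref{SN}. Let $\omega f_k\ne0$ be the term with the largest $k$. For
$|x|=1$ define the polynomial
\[
p_x(\sigma)=\sum_{j=0}^n\binom{-\sigma}{j}\tp(t^j\overline\omega\omega)(x).
\]
The value of $\tp(\overline\omega\omega R^{-2\sigma})$ at the point $rx$
is $r^{2k-2\sigma-2n}p_x(\sigma)$, and the exponent is at most $-D$ when
$\sigma\ge m-k+1$. Now $R^{2j}\overline\Phi\Phi$ is integrable near the
origin for $j\in\Z_+$, and has leading term
$\overline\omega\omega R^{2j-2m}$. Hence every $p_x$ vanishes at the $k$
positive numbers $m,m-1,\dots,m-k+1$.

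Suppose that $k=1$, and write $\omega=\lambda(x)+\xi$ with $\lambda$
linear and $\xi\in\Pi_1$. By \eqref{definite}, the equation $p_x(m)=0$
makes $|\lambda(x)|^2$ a nonzero constant multiple of $|\xi|^2$ on the
unit sphere. If $n=0$, then $\xi=0$. Otherwise $D\ge4$ and $\lambda$ has
a zero on the sphere. In both cases $\omega=0$, a contradiction.

Suppose that $k\ge2$, so that $k-m+2\le0$. Up to a remainder of norm
$O(r^{k-m+2})$, we have $\Phi=\omega R^{-m}(1+aR)+\omega'R^{2-m}$ with
$\omega'\in\cP_{k-1}$. The part of $\overline\Phi\Phi$ which is even
under $X\mapsto-X$ is integrable. It equals
$\overline\omega\omega(R^{-2m}+2aR^{1-2m})$ up to a remainder of norm
$O(r^{2k-2m+2})$. So $p_x$ also vanishes at $m-\frac12$.

As $\overline\omega\omega$ has Grassmann degree at most $2k$, only
terms with $j\ge n-k$ contribute to $p_x$. If $k<n$, this gives the
further roots $0,-1,\dots,k-n+1$. In every case $p_x$ has more than $n$
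roots, so it is zero, and $\tp(t^j\overline\omega\omega)=0$ for all $j$.
But let $\omega_q$ be the nonzero component of $\omega$ of lowest
Grassmann degree $q$. It takes values in $\Pi_q$ because
$\Delta\omega=0$. Then
$\tp(t^{n-q}\overline\omega\omega)=c_q|\omega_q|^2$ is not identically
zero, a contradiction.
\end{proof}

\end{document}
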